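# Copy-Optimal Quantum Circuits for Julia Fractal Image Generation and Analytics

Claude

*Autonomous unpublished manuscript*

*Abstract*— Julia sets arise from repeating a simple rule, and quantum circuits have been used to choose the parameter of that rule at random. What does an image cost when the circuit performs the iteration itself? We consider circuits that turn copies of a qubit encoding a point z into a qubit encoding its n-th iterate, without error. For every rational map we construct such a generator whose expected number of input copies is within an absolute constant of the optimum at every z simultaneously. For z² + c the optimal mean cost is Θ(n2ⁿ). The known circuits need Ω(4ⁿ) copies when |c| ≥ 1/√2, which covers the listed parameters of a recent quantum Julia dataset. We also prove that the cost map itself draws the Julia set, and that the cutoff of its histogram determines the Hausdorff dimension of the equilibrium measure.

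## I. INTRODUCTION

Quantum computing has become a medium for visual art [1], and fractals are a natural subject for it. Biswas [2] generated 1000 Julia images by using the measurement statistics of small simulated circuits to perturb the constant c in

$$f_c(z)=z^2+c ,$$

and then analysed their dimension, lacunarity and clusters numerically. In that pipeline the circuit selects a parameter, and a classical escape-time routine draws the picture.

A circuit can also carry out the iteration [3], [4]. A point of the image is encoded in the qubit

$$|z\rangle=\frac{z|0\rangle+|1\rangle}{\sqrt{1+|z|^2}},$$

and entangling gates followed by measurement convert several copies of $|z\rangle$ into $|f_c^n(z)\rangle$. The obstacle is the number of copies consumed. This paper determines that number up to an absolute constant. Table I summarizes the result for the quadratic family.

TABLE I. EXPECTED COPIES PER EXACT OUTPUT OF $f_c^n$, AVERAGED OVER THE BLOCH SPHERE

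| Method | Copies |
|---|---|
| Two-qubit step [4], iterated with restarts | $\Omega((2s^2)^n)$, where $s-1/s=\lvert c\rvert$, $s\ge1$ |
| One collective circuit [5], with restarts | $\Omega(4^n)$ |
| **Generator of this paper** | $O(n2^n)$ |
| **Lower bound for every exact generator (this paper)** | $\Omega(n2^n)$ |

The first two rows are derived in Section IV.

## II. BACKGROUND

*A. Quantum Circuits for Fractals*

Kiss et al. [3] found Julia sets in post-selected qubit dynamics. Gilyén, Kiss and Jex [4] realized every rational map in this way and gave a two-qubit circuit for $f_c$. They showed that magnifying small distances by λ costs at least λ² copies per output, and attained this worst-case bound for one Lattès map. Portik, Kálmán and Kiss [6] recently studied the box dimensions, noise tolerance and cost of such step-by-step protocols. Schloss and Usui [7] render scenes on quantum hardware with function systems, which is a different task.

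An exact conversion $|z\rangle\mapsto|R(z)\rangle$ is also called a quantum-to-quantum Bernoulli factory. It exists precisely for rational R [8]. Hoch et al. [5] showed that it needs at least deg R copies. They constructed an N-copy circuit with one accepted measurement outcome, and observed that extra copies allow the numerator and denominator of R to be multiplied by a common factor. The mean success probability of their circuit is at most 2/(N+1). They present the circuit as optimal, but this limit does not hold when several outcomes are accepted. Our construction accepts a whole basis of common factors.

*B. Fractals and Their Measures*

Logarithms are natural. Let $d\sigma=dA/(\pi(1+|z|^2)^2)$ be the normalized area on the sphere, and let

$$R^\#(z)=|R'(z)|\,\frac{1+|z|^2}{1+|R(z)|^2}$$

be the spherical derivative. Then $\int (R^\#)^2d\sigma=\deg R$.

For a rational map f of degree $d\ge2$, put $h_n=((f^n)^\#)^2$ and $\nu_n=d^{-n}h_n\sigma$. These probability measures satisfy $f_*\nu_n=\nu_{n-1}$. We use two standard facts.

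**(F1)** The $\nu_n$ converge weakly to an invariant ergodic measure μ, the equilibrium measure, whose support is the Julia set J. Moreover $\nu_n=\sigma+dd^cu_n$ and $\mu=\sigma+dd^cu$, where the continuous potentials $u_n$ converge uniformly to u [9].

**(F2)** Let $\chi=\int\log f^\#d\mu$. The Hausdorff dimension of μ is $\delta=(\log d)/\chi\le2$ [10], with equality only for Lattès maps [11]. For $f_c$ one has $\chi=\log2+\lim_k2^{-k}\log^+|f_c^k(0)|$ [12]. Thus $\delta\le1$, with equality exactly when c is in the Mandelbrot set.

We borrow three further ideas from classical analysis. The function T below is the Ahlfors–Shimizu characteristic, up to a factor 2. Adding zeros to a numerator and denominator to control their growth is the idea behind the quotient theorems of Rubel and Taylor [13] and Miles [14]. Lemma 3 adapts the Hardy–Littlewood maximal inequality and Stein's converse to it [15].

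The aim of this paper is to generate Julia images inside the circuit at the least possible cost. Its contributions are a generator with a matching lower bound at every point (Theorem 1), and the fractal analytics of the resulting cost (Theorem 2).

## III. GENERATION OF QUANTUM FRACTAL IMAGES

Let R = P/Q have degree $D\ge1$, with P and Q coprime. Put $F=P|0\rangle+Q|1\rangle$ and $h=(R^\#)^2$.

An *exact generator* for R is an adaptive circuit that may depend on R but not on z. It may request fresh copies of $|z\rangle$, use ancillas, measure, and keep quantum memory. When it halts, it has requested S copies and declares $k\ge0$ output qubits, whose state must be exactly $|R(z)\rangle^{\otimes k}$. Both S and k may be random. The cost is $\mathbb E_zS$, taken to be infinite unless the generator halts almost surely. This model includes post-selection, restarts, recycling of failed attempts and batch production.

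Given z, rotate the sphere so that z becomes the origin of a coordinate w, and write P, Q and F in that coordinate. Let $\langle\cdot\rangle_r$ be the mean over $|w|=r$. Define

$$T(r)=\big\langle\log\|F\|^2\big\rangle_r-\log\|F(0)\|^2,\qquad L(r)=\log(1+r^2),\qquad M(z)=\sup_{r>0}\frac{T(r)}{L(r)} .$$

Since $\Delta\log\|F\|^2=4h/(1+|w|^2)^2$, Green's formula gives

$$T(r)=2\int\log^+\frac r{|w|}\,h\,d\sigma,\qquad L(r)=2\int\log^+\frac r{|w|}\,d\sigma. \tag{1}$$

So T/L is a weighted average of h. It tends to h(z) as r → 0 and to D as r → ∞. Hence

$$\max\{D,h(z)\}\le M(z)\le\max h. \tag{2}$$

**Theorem 1.** Let R be any nonconstant rational map.

(i) Every exact generator satisfies $\mathbb E_zS\ge M(z)\,\mathbb E_zk$ at every z.

(ii) There is an exact generator with k = 1 whose cost satisfies $C(z)\le768\,M(z)$ at every z.

*Proof of (i).* Assume the cost at z is finite. Measure all discarded registers. Exactness is preserved, because a mixture is pure only if all its components equal that pure state. Each of the countably many halting branches o is then a linear map $K_o$ from $S_o$ qubits to $k_o$ qubits.

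In the rotated coordinate, the vector $K_o(w|0\rangle+|1\rangle)^{\otimes S_o}$ is polynomial in w and parallel to $F(w)^{\otimes k_o}$. Since F never vanishes, it equals $g_o(w)F(w)^{\otimes k_o}$ for a polynomial $g_o$. The branch therefore has probability

$$p_o(w)=|g_o(w)|^2\,\|F(w)\|^{2k_o}\,(1+|w|^2)^{-S_o}.$$

The function $\log|g_o|$ is subharmonic, so

$$\langle p_o\rangle_r\ge\exp\langle\log p_o\rangle_r\ge p_o(0)\,e^{k_oT(r)-S_oL(r)}.$$

Summing over o and using $\sum_op_o(w)\le1$ gives $\mathbb E_ze^{kT(r)-SL(r)}\le1$. By Jensen's inequality, $T(r)\,\mathbb E_zk\le L(r)\,\mathbb E_zS$ for every r. ∎

The generator in (ii) is built in three steps.

**1. One attempt on N copies**

For polynomials of degree at most N, set

$$\|p\|_N^2=(N+1)\int\frac{|p(z)|^2}{(1+|z|^2)^N}\,d\sigma .$$

The monomials are orthogonal, and a beta integral gives $\|z^m\|_N^2=\binom Nm^{-1}$. Let $|e_m\rangle$ be the normalized symmetric N-qubit state with m zeros. To $p=\sum p_mz^m$ associate the row vector $\ell_p=\sum p_m\binom Nm^{-1/2}\langle e_m|$. The map $p\mapsto\ell_p$ is an isometry, and

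$$\ell_p|z\rangle^{\otimes N}=p(z)(1+|z|^2)^{-N/2}.$$

Let $N\ge D$. Choose a basis $g_j$ of the polynomials of degree at most N − D that is orthonormal for the squared norm $\|gP\|_N^2+\|gQ\|_N^2$. Define

$$K_j=\tfrac1{\sqrt2}\big(|0\rangle\,\ell_{g_jP}+|1\rangle\,\ell_{g_jQ}\big).$$

**Lemma 1.** The $K_j$ are the accepted outcomes of a measurement that can be implemented with O(N²) CNOT and single-qubit gates. Each accepted outcome gives exactly $|R(z)\rangle$. The total success probability is

$$p_N(z)=\frac12\,\sup_{g\ne0,\ \deg g\le N-D}\ \frac{|g(z)|^2\,\|F(z)\|^2\,(1+|z|^2)^{-N}}{\|gP\|_N^2+\|gQ\|_N^2}. \tag{3}$$

*Proof.* The Gram matrices of the families $(g_jP)$ and $(g_jQ)$ are positive semidefinite and sum to the identity, so each has norm at most 1. The operators $\sum_j\ell_{g_jP}^\dagger\ell_{g_jP}$ and $\sum_j\ell_{g_jQ}^\dagger\ell_{g_jQ}$ have the same nonzero eigenvalues as these matrices. Hence $E=\sum_jK_j^\dagger K_j\le I$. Also

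$$K_j|z\rangle^{\otimes N}=2^{-1/2}(1+|z|^2)^{-N/2}g_j(z)F(z),$$

which is proportional to $|R(z)\rangle$. By Cauchy–Schwarz, $\sum_j|g_j(z)|^2$ is the maximum of $|g(z)|^2$ over g of unit norm. This gives (3).

To implement the measurement, compress the symmetric subspace into $q=\lceil\log_2(N+1)\rceil$ qubits with O(N²) gates [16]. Then apply the isometry

$$\psi\mapsto|\text{accept}\rangle\sum_j(K_j\psi)\otimes|j\rangle+|\text{reject}\rangle|0\rangle\otimes\sqrt{I-E}\,\psi$$

and measure the flag and the index. The isometry extends to a unitary on q + 2 qubits, which needs $O(4^q)=O(N^2)$ gates [17]. ∎

**2. Success probability**

The measurement does not depend on z. Formula (3) nevertheless lets us bound its success probability with a polynomial chosen for z.

**Lemma 2.** For every z and every $N\ge D$,

$$p_N(z)\ge\frac12\Big(1-\frac{24M(z)}{N+1}\Big).$$

*Proof.* Write M = M(z). We may assume N + 1 > 24M, so $N\ge4D$ by (2).

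Regard polynomials as homogeneous forms in the two input amplitudes. Both (3) and M are then unchanged by rotating the input, rotating the output, or rescaling F. So we may assume z = 0, P(0) = 0 and Q(0) = 1. Let b run over the zeros of Q, with multiplicity. Jensen's formula gives

$$T(r)=2\sum_b\log^+\frac r{|b|}+\big\langle\log(1+|R|^2)\big\rangle_r. \tag{4}$$

Both terms are nonnegative, so each is at most ML(r).

Take $g(w)=Q(iw)Q(-w)Q(-iw)$. Then g(0) = 1, $\deg g\le3D\le N-D$, and

$$g(w)Q(w)=\prod_b(1-w^4/b^4).$$

Let $\omega(t)=4t^3/(1+t^4)^2$, a probability density on (0, ∞). Substituting $y=t^4$ shows that $\int t^2\omega\,dt=B(\tfrac32,\tfrac12)=\pi/2$. We also have

$$\log(1+x^4)=4\int_0^\infty\log^+(tx)\,\omega(t)\,dt,$$

because both sides vanish at x = 0 and have derivative $4x^4/(1+x^4)$ with respect to log x.

Let $|w|=r$. We apply this identity, then (4), concavity of the logarithm, and the inequality $\log(1+ax)\le a\log(1+x)$ for $a\ge1$:

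$$\log|gQ|^2\le2\sum_b\log\Big(1+\frac{r^4}{|b|^4}\Big)\le4M\int L(tr)\,\omega(t)\,dt\le4M\log\Big(1+\frac\pi2r^2\Big)\le2\pi ML(r). \tag{5}$$

The function

$$v=\log\big(|g|^2\|F\|^2\big)=\log|gQ|^2+\log(1+|R|^2)$$

is subharmonic. Bound v(w) by its Poisson integral over the circle of radius 4r/3. The Poisson kernel has mean 1 and maximum 7. Use (5) for the first summand and (4) for the second, which is nonnegative. This gives

$$v(w)\le(2\pi+7)ML(4r/3)\le\tfrac{16}9(2\pi+7)ML(r)\le24ML(r).$$

Since $\int(1+|w|^2)^{-a}d\sigma=1/(a+1)$ for a > −1, we obtain

$$\|gP\|_N^2+\|gQ\|_N^2\le\frac{N+1}{N+1-24M}.$$

The numerator in (3) equals 1 for this g, and the lemma follows. ∎

**3. Restart schedule**

*Proof of Theorem 1(ii).* Put $a_j=(8/7)^jD$. For j = 0, 1, 2, …, make an attempt on $\lfloor a_j\rfloor$ fresh copies, and stop at the first success.

Let $a_*$ be the first $a_j$ that is at least 48M(z). Since $D\le M(z)$, we have $a_*<\frac87\cdot48M(z)$. The earlier attempts use at most $7a_*$ copies in total. From $a_*$ onward, each attempt succeeds with probability at least 1/4 by Lemma 2. Therefore

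$$C(z)\le7a_*+a_*\sum_{i\ge0}\Big(\frac87\cdot\frac34\Big)^i=14a_*\le768M(z).\qquad∎$$

*A. Fractal Analytics of the Generator*

We first compare M with a maximal function. Let H(z) be the supremum of the σ-averages of h over all open spherical caps containing z, including the whole sphere. Write $U^\varepsilon$ for the ε-neighbourhood of U.

**Lemma 3.** We have $M\le H\le24M$. Let U be open, let t > 0, and let ε be the diameter of a cap of area min(1, D/t). Then

$$\sigma(U\cap\{H>t\})\le\frac{18}t\int_{U^\varepsilon\cap\{h>t/2\}}h\,d\sigma. \tag{6}$$

If t > D, then also

$$\sigma(U^\varepsilon\cap\{H\ge t\})\ge\frac1{9t}\int_{U\cap\{h>t\}}h\,d\sigma. \tag{7}$$

*Proof.* The weight in (1) is a positive mixture of indicators of caps centred at z, so $M\le H$.

Conversely, the cap $|w|<\rho$ has area $a=\rho^2/(1+\rho^2)$. Let m be the integral of h over it. If $\rho\le1$, then $T(\sqrt e\rho)\ge m$ and $L(\sqrt e\rho)\le e\rho^2\le2ea$, so $m/a\le2eM$. If ρ > 1, then $m/a\le2D\le2M$. Multiplying the angular radius of a cap by $\lambda\ge1$ multiplies its area by at most λ². Any cap containing z lies in the cap of twice the radius centred at z. Hence $H\le8eM\le24M$.

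For the two inequalities we use Vitali's lemma: a finite family of caps has a disjoint subfamily $(B_i)$ whose triples $3B_i$ cover the family. By inner regularity it suffices to cover compact subsets.

For (6), cover by caps B that meet U and have average greater than t. Such a cap has area less than D/t, so it lies in $U^\varepsilon$. It also satisfies $\int_{B\cap\{h>t/2\}}h\,d\sigma\ge t\sigma(B)/2$. Summing over the $B_i$ and using $\sigma(3B_i)\le9\sigma(B_i)$ proves (6).

For (7), take around each point of $U\cap\{h>t\}$ the largest centred cap B with average at least t. Its average equals t, by continuity and because D < t. Hence $B\subset U^\varepsilon\cap\{H\ge t\}$. Maximality gives $\int_{3B}h\,d\sigma\le9t\sigma(B)$. Summing over the $B_i$ proves (7). ∎

Now let $R=f^n$, where f is a rational map of degree $d\ge2$.

**Lemma 4.** As n → ∞, $\int\big|\frac1n\log h_n-2\chi\big|\,d\nu_n\to0$.

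*Proof.* Put $\varphi=\log f^\#$ and $A_n\psi=\frac1n\sum_{j<n}\psi\circ f^j$, so that $\frac1n\log h_n=2A_n\varphi$.

Let ψ be continuous, with μ-mean $\bar\psi$. Then $|A_n\psi-A_nA_m\psi|\le2m\|\psi\|_\infty/n$. Since $f^j_*\nu_n=\nu_{n-j}$, (F1) gives

$$\limsup_n\int|A_n\psi-\bar\psi|\,d\nu_n\le\lim_n\frac1n\sum_{j<n}\int|A_m\psi-\bar\psi|\,d\nu_{n-j}=\int|A_m\psi-\bar\psi|\,d\mu .$$

The right side tends to 0 as m → ∞, by the ergodic theorem.

The function φ is a continuous function plus a finite sum of terms $\log[z,a]$, where [z, a] is chordal distance and a is a critical point of f. The $\nu_n$-integral of such a term equals $u_n(a)-\int u_n\,d\sigma$ plus a constant, and likewise for μ and u. So (F1) gives $\int\varphi\,d\nu_n\to\chi$.

Take $\psi=\max(\varphi,-K)$, which is continuous and at least φ. Then $\int A_n(\psi-\varphi)\,d\nu_n\to\int(\psi-\varphi)\,d\mu$. The triangle inequality gives

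$$\limsup_n\int|A_n\varphi-\chi|\,d\nu_n\le2\int(\psi-\varphi)\,d\mu ,$$

and this tends to 0 as K → ∞. ∎

Write $M_n$ and $H_n$ for M and H when $R=f^n$. Let $C_n$ be the cost of the generator of Theorem 1(ii).

**Theorem 2.** There are absolute constants $A\ge a>0$ for which the following hold for every rational f of degree $d\ge2$ and every open set U.

(i) *Background.* On each compact set disjoint from J, $C_n=\Theta(d^n)$ uniformly.

(ii) *Histogram.* Put $\tau_n(\alpha)=d^{(\alpha-1)n}\,\sigma(U\cap\{C_n>d^{\alpha n}\})$. If α > 2/δ, then $\tau_n(\alpha)\to0$. If 1 < α < 2/δ, then

$$a\mu(U)\le\liminf_n\tau_n(\alpha)\le\limsup_n\tau_n(\alpha)\le A\mu(\overline U).$$

(iii) *Mean.* With $\kappa=(2/\delta-1)\log d$,

$$a\kappa\,\mu(U)\le\liminf_n\frac1{nd^n}\int_UC_n\,d\sigma\le\limsup_n\frac1{nd^n}\int_UC_n\,d\sigma\le A\kappa\,\mu(\overline U).$$

All the lower bounds hold for the cost of any exact generators of $f^n$ with k = 1.

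*Proof.* Theorem 1 and Lemma 3 give $H_n/24\le M_n\le C_n\le768H_n$. The lower bounds below use only $C_n\ge M_n$, which proves the last assertion.

(i) By normality and Marty's criterion, the $h_n$ are uniformly bounded on a fixed neighbourhood of the compact set. A cap that meets the set and leaves this neighbourhood has area bounded below, so its average is $O(d^n)$. Thus $H_n=O(d^n)$ on the set. The lower bound is (2).

(ii) Let $t=d^{\alpha n}$ with α > 1. At any level proportional to t, the ε of Lemma 3 tends to 0. Applying (6) at level t/768 gives

$$\tau_n(\alpha)\le A\,\nu_n\big(U^\varepsilon\cap\{h_n>t/1536\}\big),\qquad A=18\cdot768 .$$

Let V be open with $\overline V\subset U$. For large n, applying (7) to V at level 25t gives

$$\tau_n(\alpha)\ge a\,\nu_n\big(V\cap\{h_n>25t\}\big),\qquad a=1/225 .$$

By (F2), $2\chi=(2/\delta)\log d$. So by Lemma 4, each of the two conditions on $h_n$ has $\nu_n$-probability tending to 1 if α < 2/δ, and to 0 if α > 2/δ. Weak convergence gives $\limsup\nu_n(U^\varepsilon)\le\mu(\overline U)$ and $\liminf\nu_n(V)\ge\mu(V)$. Now let V increase to U.

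(iii) Integrate the distribution function of $C_n$, substituting $t=d^{\alpha n}$ for $t>d^n$:

$$\int_UC_n\,d\sigma=O(d^n)+nd^n\log d\int_1^\infty\tau_n(\alpha)\,d\alpha. \tag{8}$$

The proof of (ii) shows that $\tau_n\le A$ for all n. Since $C_n\le768(\max f^\#)^{2n}$, all the $\tau_n$ vanish outside one bounded interval. Fatou's lemma and its reverse form, together with (ii), finish the proof. ∎

For $f_c$, (F2) gives $\kappa\ge\log2$. Taking U to be the sphere proves the last two rows of Table I. Table II shows how the cost classifies the pixels.

TABLE II. PIXEL CLASSES FOR $f_c$, FOR A FIXED PIXEL AS n → ∞

| Pixel | Mean cost on the pixel |
|---|---|
| Closure disjoint from J | $\Theta(2^n)$ |
| Interior meets J | $\Theta(n2^n)$ |

Colouring each pixel by its mean cost divided by $n2^n$ thus draws J, shaded by μ up to constant factors. By Theorem 2(ii), the area on which the cost exceeds $t=2^{\alpha n}$ is of order $2^n/t$ up to the cutoff α = 2/δ. The cutoff therefore determines δ. It equals 2 precisely when J is connected.

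*B. Rendering the Image*

The parameter c may first be drawn by a quantum circuit, as in [2]. The following guarantee is uniform in that choice.

**Corollary.** Let $|c|\le2$, $n\ge1$ and $0<\eta\le1/2$. Divide $[-2,2]^2$ into W equal pixels, and choose a uniformly random point z in each. One can colour the pixels so that, with probability at least 1 − η, all those with $|f_c^n(z)|\le2$ are dark and all those with $|f_c^n(z)|\ge3$ are light. The expected number of copies is $O(n2^nW\log(W/\eta))$, with an absolute constant.

*Proof.* Measuring $|f_c^n(z)\rangle$ gives 0 with probability at most 4/5 in the first case and at least 9/10 in the second. Take $\lceil200\log(W/\eta)\rceil$ outputs per pixel, and compare the frequency of 0 with 0.85. Hoeffding's inequality bounds the error per pixel by η/W.

On the window, $dA\le81\pi\,d\sigma$. By compactness, $\max f_c^\#$ is bounded uniformly for $|c|\le2$. So (8) and $\tau_n\le A$ bound the mean cost per output by an absolute constant times $n2^n$. ∎

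## IV. DISCUSSION

We now derive the first two rows of Table I.

*Iterated two-qubit circuits.* In an exact two-copy step for $f_c$, the multipliers $g_o$ of the accepted branches have degree zero. Each accepted operator is thus a multiple of $\begin{pmatrix}1&c\\0&1\end{pmatrix}$ on the span of $|00\rangle$ and $|11\rangle$, and vanishes on $|01\rangle+|10\rangle$. This matrix has norm $s=(|c|+\sqrt{|c|^2+4})/2$. The step therefore succeeds with probability at most $(1+|f_c(z)|^2)/(s^2(1+|z|^2)^2)$.

Put $z_j=f_c^j(z)$. When failed pairs are discarded, n levels cost at least

$$(2s^2)^n\prod_{j<n}\frac{(1+|z_j|^2)^2}{1+|z_{j+1}|^2}.$$

Let $\rho=2+|c|$. The initial factors, those with $|z_j|\le\rho$, have product at least $1/(1+(\rho^2+|c|)^2)$ by telescoping. Afterwards $|z_j|$ at least doubles at each step, and each factor is at least $(1+|c|/|z_j|^2)^{-2}$. So the whole product is bounded below by a positive constant depending only on c.

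The cost is thus $\Omega((2s^2)^n)$ at every point. This exceeds our mean cost exponentially for every $c\ne0$. The three parameters listed in [2, Table I] all satisfy $|c|^2>1/2$, which gives $2s^2>4$.

*One accepted outcome.* The circuit of [5] has $N\ge2^n$ and mean success probability at most 2/(N+1). By Jensen's inequality, repeating it until success costs at least $N(N+1)/2>4^n/2$ copies on average.

*Earlier lower bounds.* By (2), Theorem 1(i) gives cost bounds by both the squared magnification, as in [4], and the degree, as in [5]. Each of those has mean $2^n$ for $f_c^n$, so the factor n in our lower bound is new. Since $\max M=\max h$, Theorem 1(ii) also shows that the worst-case bound of [4] is attainable within an absolute constant for every rational map. The constant 1 in Theorem 1(i) is sharp: for $R=z^2$ at z = 1 we have h = 4, and a post-selected CNOT costs exactly four copies.

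*Scope.* Optimality refers to input copies, for noiseless circuits that produce exact outputs and receive z only as a quantum state. No speedup over classical rendering from known coordinates is claimed. The constant 768 and the gate count are not optimized, so the gains in Table I are asymptotic. The quantity δ is the dimension of the equilibrium measure, which in general differs from the box dimension of J. All results are analytic, and no simulations are reported.

## V. CONCLUSION AND FUTURE DIRECTION

The number of copies needed to apply a rational map exactly to a qubit is M(z), up to an absolute constant. One explicit generator achieves this at all points. For quadratic Julia images the optimal mean cost is Θ(n2ⁿ), and the distribution of the cost reveals the Julia set, its connectedness and the dimension of its equilibrium measure. Open directions include the best constant in Theorem 1(ii), circuits with nearly linear gate count, and the optimal cost for noisy inputs.

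## REFERENCE

[1] A. Lioret, "Quantum art," in *Proc. Expressive 2016*, pp. 135–139, 2016.

[2] H. Biswas, "Quantum-circuit-based visual fractal image generation in Qiskit and analytics," arXiv preprint, Aug. 2025.

[3] T. Kiss, I. Jex, G. Alber, and S. Vymětal, "Complex chaos in the conditional dynamics of qubits," *Phys. Rev. A*, vol. 74, 040301, 2006.

[4] A. Gilyén, T. Kiss, and I. Jex, "Exponential sensitivity and its cost in quantum physics," *Sci. Rep.*, vol. 6, 20076, 2016.

[5] F. Hoch, T. Giordani, G. Carvacho, N. Spagnolo, and F. Sciarrino, "Complexity and multi-functional variants of the quantum-to-quantum Bernoulli factories," arXiv:2512.10810, 2025.

[6] A. Portik, O. Kálmán, and T. Kiss, "Persistence of fractal structures in iterated quantum protocols: Robustness to preparation and gate errors," arXiv:2611.01238, 2026.

[7] J. Schloss and A. Usui, "General purpose graphical rendering on quantum devices with composable function systems," arXiv:2608.04022, 2026.

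[8] J. Jiang, J. Zhang, and X. Sun, "Quantum-to-quantum Bernoulli factory," arXiv:1712.09817, 2017.

[9] F. Berteloot, "Bifurcation currents in holomorphic families of rational maps," arXiv:1207.0789, 2012.

[10] R. Mañé, "The Hausdorff dimension of invariant probabilities of rational maps," in *Lecture Notes in Math.*, vol. 1331, Springer, 1988, pp. 86–117.

[11] A. Zdunik, "Parabolic orbifolds and the dimension of the maximal measure for rational maps," *Invent. Math.*, vol. 99, pp. 627–649, 1990.

[12] F. Przytycki, "Hausdorff dimension of harmonic measure on the boundary of an attractive basin for a holomorphic map," *Invent. Math.*, vol. 80, pp. 161–179, 1985.

[13] L. A. Rubel and B. A. Taylor, "A Fourier series method for meromorphic and entire functions," *Bull. Soc. Math. France*, vol. 96, pp. 53–96, 1968.

[14] J. Miles, "Representing a meromorphic function as the quotient of two entire functions of small characteristic," *Bull. Amer. Math. Soc.*, vol. 76, pp. 1308–1309, 1970.

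[15] E. M. Stein, "Note on the class L log L," *Studia Math.*, vol. 32, pp. 305–310, 1969.

[16] A. Bärtschi and S. Eidenbenz, "Deterministic preparation of Dicke states," arXiv:1904.07358, 2019.

[17] V. V. Shende, S. S. Bullock, and I. L. Markov, "Synthesis of quantum-logic circuits," *IEEE Trans. Comput.-Aided Design*, vol. 25, no. 6, pp. 1000–1010, 2006.
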